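\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Algorithmic Unsolvability of the Absolute Stability Problem
for Asynchronous Linear Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the linear iteration $z\leftarrow Az$ whose components are updated
in an arbitrary order and without delays. It is shown that no algorithm decides
the absolute stability of this system for rational matrices of a fixed size,
whether the components are updated singly or in groups. Nor does any algorithm
decide whether the damped Gauss--Seidel method converges for all periodic
orders. For single updates, an algebraic criterion of absolute stability, known
for two components, is shown not to exist for three.
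\end{abstract}

\section{Introduction}

The basic model of a desynchronized system consists of $N$ scalar components,
each of which is recomputed from time to time as a fixed linear function of the
current state. The order of the updates is not known in advance. In numerical
analysis this is relaxation with free steering. Effective conditions of
stability are available for symmetric and for positive matrices, and for $N=2$
\cite{Ost,AKKK,Koz}. If outdated values may also be used, then by the theorem of
Chazan and Miranker \cite{CM} the condition $\rho(|A|)<1$ is necessary and
sufficient for convergence. For the model without delays no general criterion
has been found.

Kozyakin \cite{Koz} sought to explain this difficulty by proving that absolute
stability of an \emph{arbitrary} finite set of matrices is not a semialgebraic
property; see also \cite{Koz03}. Blondel and Tsitsiklis \cite{BT} then proved
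that this property is undecidable. Blondel and Canterini \cite{BC} did so in a
fixed dimension, and Shevchenko, Liu and Liu \cite{SLL} in continuous time.
These results do not apply to the model that motivated the question. Its
transition matrices each differ from the identity in one row, and every
component has only one updating rule. Indeed, in \cite[Example~1]{Koz} this
model is offered as a class for which criteria may still exist.

We show that for this class, too, there is neither an algebraic criterion nor an
algorithm. The main work is to build a system in which the most destabilizing
orders of updating are forced to keep step and to carry out a prescribed
computation.

\section{Statement of Problem}

Let $A=(a_{ij})$ be a real $N\times N$ matrix. For a nonempty set
$T\subseteq\{1,\dots,N\}$, let $A_T$ be the matrix that takes the rows with
numbers in $T$ from $A$ and the other rows from the identity matrix $I$. Write
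$A_i=A_{\{i\}}$. We study the system
\begin{equation}\label{sys}
z(n)=A_{i(n)}z(n-1)\qquad(n=1,2,\dots).
\end{equation}
The sequence $i(n)$ is called an \emph{order}. It has \emph{bounded waiting
times} if, for some $\Delta$, every index occurs among any $\Delta$ consecutive
terms. Periodic orders are always assumed to contain every index.

The system is \emph{absolutely stable} if the set of all products of
$A_1,\dots,A_N$ is bounded. It is \emph{absolutely stable under group updates}
if the set of all products of the matrices $A_T$ is bounded.

Suppose that all diagonal entries of $A$ equal $1-\omega$, so that
$A=I-\omega C$ with $c_{ii}=1$. Then \eqref{sys} is the error equation of the
relaxation method with parameter $\omega$ for $Cz=b$. The value $\omega=1$ gives
the Gauss--Seidel method, and $\omega<1$ gives its damped version. Below,
$\rho$ is the spectral radius and $\|A\|=\max_i\sum_j|a_{ij}|$.

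An instance of the \emph{Post problem} consists of five pairs of words
$(p_j,q_j)$ over a two-letter alphabet. It is \emph{solvable} if
$p_{j_1}\cdots p_{j_n}=q_{j_1}\cdots q_{j_n}$ for some nonempty sequence
$j_1,\dots,j_n$. By a theorem of Neary \cite{Neary}, no algorithm decides
whether such an instance is solvable.

\section{Main Result}

\begin{theorem}\label{T1}
Fix $N\ge280$, a rational $\omega\in(0,2)$, and $\delta>0$. There is an
algorithm that turns an instance of the Post problem into a rational
$N\times N$ matrix $A$, with diagonal entries $1-\omega$ and with
$\|A\|\le1+\delta$, which has the following properties.
\begin{itemize}
\item[\rm(a)] If the instance is not solvable, then the system \eqref{sys} is
absolutely stable. For $\omega>1$ it is also absolutely stable under group
updates. For $\omega<1$ all its solutions tend to zero exponentially under every
order with bounded waiting times.
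\item[\rm(b)] If the instance is solvable, then under some periodic order the
system has an exponentially growing solution. For $\omega\ge1$ this order can be
chosen as a succession of permutations of $1,\dots,N$.
\end{itemize}
\end{theorem}

The proof is in the Appendix.

\begin{corollary*}
For every fixed $N\ge280$, each of the following properties of a rational
$N\times N$ matrix $A$ is undecidable:
\begin{itemize}
\item[\rm1)] absolute stability of \eqref{sys};
\item[\rm2)] absolute stability under group updates;
\item[\rm3)] absence of exponentially growing solutions of \eqref{sys};
\item[\rm4)] convergence of all solutions to zero under all periodic orders;
\item[\rm5)] convergence of all solutions to zero under all orders with bounded
waiting times.
\end{itemize}
\end{corollary*}

Thus the Chazan--Miranker criterion for systems with delays has no effective
counterpart for any of these properties. The number $\delta$ in Theorem~\ref{T1}
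cannot be replaced by zero, because $\|A\|\le1$ implies $\|A_T\|\le1$ for all
$T$. The last assertion of (b) shows that stability remains undecidable when all
components work at the same rate and only their order within a sweep is
uncertain.

\section{Addendum}

A semialgebraic criterion of absolute stability of \eqref{sys} for $N=2$ is
stated in \cite[Theorem~4]{Koz}. It has no analogue in any higher dimension.

\begin{theorem}\label{T2}
For every $N\ge3$, the set of real $N\times N$ matrices $A$ for which
\eqref{sys} is absolutely stable is not semialgebraic.
\end{theorem}

The proof, given in the Appendix, shows also that this set is not definable in
any o-minimal expansion of the real field.

Two questions are not settled here. The first is the least $N$ for which the
Corollary holds. The second is the decidability of absolute exponential regular
stability in the sense of \cite{Koz}, which concerns orders with unbounded
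waiting times as well.

\section*{Appendix}

\noindent 1. \emph{Proof of Theorem~\ref{T1}.} It is enough to take $N=280$,
since uncoupled components with the rule $z_i\leftarrow(1-\omega)z_i$ may be
added. Until Lemma~\ref{Ldamp} we assume that $1\le\omega<2$, and we put
\[
\kappa=\omega-1,\qquad \mu=1-\kappa .
\]
A \emph{step} is any nonempty set $T$ of indices if $\kappa>0$, and a
one-element set if $\kappa=0$.

The system will have two layers of components. We show first that any departure
from updating the layers alternately causes a loss. Next we show that inside a
layer only seven orders are worth using. These seven orders act as the letters
of an automaton that encodes the Post problem.

Let $\one$ denote a column of ones of the appropriate size. For a vector $g$,
let $\bar g$ be the mean of its entries and let $\tilde g=g-\bar g\one$. The
following encoding is standard in the theory of probabilistic automata; cf.\
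\cite{BC}.

\begin{lemma}\label{Lcode}
From an instance of the Post problem one can compute rational $10\times10$
matrices $B_1,\dots,B_7$, a column $u$ and a row $v$, with entries in $[-1,1]$,
such that
\[
B_j\one=0,\quad \one^{\top}B_j=0,\quad \one^{\top}u=v\one=0,\quad B_7=0,
\]
and such that the function $f(j_1\dots j_n)=vB_{j_n}\cdots B_{j_1}u$ has the
following two properties. It vanishes except on words $6w6$, where $w$ is a word
in the letters $1,\dots,5$. It takes a positive value if and only if the
instance is solvable.
\end{lemma}

\begin{proof}
Read words over the two-letter alphabet as ternary numbers with digits $1,2$.
Appending the pair $(p_j,q_j)$ changes the two numbers $a,b$ affinely, so it
acts linearly on $(1,a,b,a^2,ab,b^2)$. Add a seventh coordinate $\theta$, which
is $1$ initially and is set to $0$ by each of the letters $1,\dots,5$. The
linear functional $h=1-2(a-b)^2-\theta$ is positive exactly after a solution of
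the instance has been read.

Add two basis vectors $e_{\rm in},e_{\rm out}$, annihilated by the letters
$1,\dots,5$. The letter $6$ sends $e_{\rm in}$ to the initial seven-dimensional
vector, sends any seven-dimensional vector $\zeta$ to $h(\zeta)e_{\rm out}$, and
annihilates $e_{\rm out}$. The letter $7$ acts as zero. Take $u=e_{\rm in}$, and
let $v$ read the coefficient of $e_{\rm out}$.

Identify this nine-dimensional space with the zero-sum subspace of
$\mathbb Q^{10}$, and extend the maps by zero on $\one$. Finally, multiply
$B_j,u,v$ by small positive rationals, which does not change the signs of $f$.
\end{proof}

\emph{The system.} Let $\varepsilon>0$ be a small rational number. The symbol
$o(1)$ denotes a quantity that tends to zero with $\varepsilon$, uniformly in
the instance and in the sequences of steps under consideration. In the end
$\varepsilon$ is fixed, depending only on $\omega$ and $\delta$.

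Write $z=(x,y)$, where the layers $X$ and $Y$ have $140$ components each. The
vector $x$ consists of blocks $x_1,\dots,x_{14}\in\mathbb R^{10}$. The vector
$y$ consists of blocks $g_1,\dots,g_7\in\mathbb R^{10}$, whose components are
called \emph{sources}, and blocks $r_1,\dots,r_7\in\mathbb R^{10}$, whose
components are called \emph{readers}. Denote the index sets of $g_j$ and $r_j$
by $G_j$ and $R_j$, and put $r=(r_1+\dots+r_7)/7$. The rows of $A$ are given by
the rules
\begin{equation}\label{rules}
\begin{aligned}
x_j&\leftarrow-\kappa x_j+\mu\bar y\one
       +\varepsilon\bigl(\tilde r+(vr)\one\bigr),\\
g_j&\leftarrow-\kappa g_j-\mu\bar x\one-\varepsilon(\tilde x_1+\bar xu),\\
r_j&\leftarrow-\kappa r_j-\alpha\bar x\one+\varepsilon\sum_{k=1}^7W_{jk}g_k .
\end{aligned}
\end{equation}
Here $\alpha=\mu-(650+20/7)\varepsilon$. With $E=\one\one^{\top}$ of size $10$,
and indices taken modulo $7$,
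\[
W_{jj}=-E-\varepsilon B_j,\qquad W_{j,j+1}=11E+\varepsilon B_j,\qquad
W_{jk}=11E\ \text{ otherwise}.
\]
The diagonal entries of $A$ are $-\kappa=1-\omega$. Also $A=A^0+o(1)$, where
\[
A^0=\begin{pmatrix}-\kappa I&\mu J\\-\mu J&-\kappa I\end{pmatrix}
\]
and $J$ is the $140\times140$ matrix with all entries $1/140$. Every row of
$A^0$ has $\ell^1$-norm $1$, so $\|A\|\le1+\delta$ for small $\varepsilon$.

A \emph{pass} over a layer is a finite sequence of steps contained in that
layer. For $\kappa>0$ these steps are required to be disjoint; for $\kappa=0$
repetitions are allowed. A pass is \emph{complete} if its steps cover the layer.
The reverse of a pass is again a pass.

The matrix of a pass differs by $o(1)$ from the corresponding matrix for $A^0$.
For $\kappa>0$ this holds because there are at most $140$ factors. For
$\kappa=0$ it holds because only the last update of a component determines its
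final value, and the only dependence inside a layer is that of readers on
sources.

A \emph{round} is a complete pass over $Y$ followed by a complete pass over $X$.
Its \emph{round matrix} $F$ is minus its transition matrix. Every round matrix
equals $F^0+o(1)$, where $F^0$ is the stochastic matrix of the map
\[
y'=\kappa y+\mu Jx,\qquad x'=\kappa x+\mu Jy'.
\]
The eigenvalue $1$ of $F^0$ is simple, and the other eigenvalues are $\kappa$
and $\kappa^2$. Hence $(F^0)^n\to P=\one\pi$. Here $\pi$ is a probability row
whose entries have a constant value $\pi_X>0$ on $X$ and a constant value
$\pi_Y\ge0$ on $Y$.

\begin{lemma}\label{Lprod}
Every product $\Pi$ of $n\ge0$ round matrices can be written as
\[
\Pi=\lambda\bigl((F^0)^n+o(1)\bigr),\qquad
0<\lambda\le(1+o(1))\max\{1,\rho(\Pi)\},
\]
uniformly in $n$. In particular, $\Pi\one=\lambda(\one+o(1))$ and
$\pi\Pi=\lambda(\pi+o(1))$, and both $\|\Pi\|$ and $\pi\Pi\one$ equal
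$\lambda(1+o(1))$.
\end{lemma}

\begin{proof}
All projections of rank one are similar, so we may work in a basis in which $P$
has positive entries. Fix $0<\beta<1$. Choose $n_0$ such that $(F^0)^n$ lies
entrywise between $(1\pm\beta/2)P$ for $n\ge n_0$. Products of length less than
$3n_0$ are as close to the powers of $F^0$ as we wish when $\varepsilon$ is
small. For them take $\lambda=1$. We may assume that those of length at least
$n_0$ lie between $(1\pm\beta)P$. Then all products of length at least $n_0$ are
positive.

A product of length at least $3n_0$ has the form $\Pi_1\Pi_2\Pi_3$, with outer
factors of length $n_0$ and with $\Pi_2$ positive. It therefore lies between
$(1\pm\beta)^2\lambda P$, where $P\Pi_2P=\lambda P$. Its spectral radius is at
least $(1-\beta)^2\lambda$. Since $\beta$ was arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{Lsync}
Let $\varepsilon$ be small enough. If the products of round matrices are
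bounded, then $\|A_{T_1}\cdots A_{T_n}\|\le2$ for every sequence of steps.
\end{lemma}

\begin{proof}
We let the matrices act on row vectors, and so read products from left to
right. Fix an index $i$, and let $\zeta=e_i^{\top}A^0$. Call a sequence of steps
\emph{regular} if it consists of passes over alternate layers, beginning with
the layer that does not contain $i$, all of them complete except possibly the
last.

\emph{Regular sequences for $A^0$.} Let $\eta$ be the image of $\zeta$ under the
matrices $A^0_T$ along a regular sequence, possibly empty. Let $\Lambda$ be the
layer of the current pass if that pass is incomplete, and the layer of the next
pass otherwise. Let $U\subseteq\Lambda$ be the nonempty set of indices not yet
used in this pass.

An update of $p\in\Lambda$ replaces $\eta_p$ by $-\kappa\eta_p$ and adds
$\eta_pa^0_{pq}$ to every $\eta_q$ with $q\notin\Lambda$. Between the layers we
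have $a^0_{pq}=-a^0_{qp}$. By induction, at the beginning of a pass $\eta$ has a
constant nonzero sign on $\Lambda$, and at all times
\begin{equation}\label{signs}
\eta_pa^0_{pq}\eta_q\ge0\quad(p\in U),\qquad
\eta_pa^0_{pq}\eta_q\le0\quad(p\in\Lambda\setminus U)
\end{equation}
for every $q\notin\Lambda$. No cancellation occurs, so $\|\eta\|_1=1$.

At the beginning of a pass, $\Lambda$ carries at least the part $\mu$ of this
norm, and each entry on $\Lambda$ has modulus at least $\mu^2/140$. Hence the
moduli of all nonzero entries of $\eta$ are bounded below by a positive constant
depending only on $\kappa$. The entries on $U$ are nonzero, and so are those
outside $\Lambda$ when $U\ne\Lambda$. If $\kappa>0$ and the sequence is nonempty,
all entries are nonzero.

\emph{The first irregular step.} Let $T$ be a step that destroys regularity. If
it is the first step, assume that $T$ is contained in the support of $\zeta$. We
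claim that
\begin{equation}\label{loss}
\|\eta A^0_T\|_1\le1-c,\qquad c=c(\kappa)\in(0,1).
\end{equation}
For $\kappa>0$ we have $T\not\subseteq U$. For $\kappa=0$ we have $U\ne\Lambda$,
and $T$ is a single index outside $\Lambda$. In both cases \eqref{signs} and
antisymmetry give an index $k\in T$ and an index $l$ in the opposite layer with
$\eta_ka^0_{kl}\eta_l<0$.

If $l\notin T$, the $l$th entry of $\eta A^0_T$ contains the terms $\eta_l$ and
$\eta_ka^0_{kl}$. If $l\in T$, then $\kappa>0$, and the $k$th entry contains the
terms $-\kappa\eta_k$ and $\eta_la^0_{lk}$. Either way we have two terms of
opposite signs whose moduli are bounded below. Since all rows of $A_T^0$ have
$\ell^1$-norm $1$, this proves \eqref{loss}.

\emph{The estimate for $A$.} Let $K$ be the largest norm of a product of at most
$n$ matrices $A_T$, the empty product included. Consider the $i$th row of such a
product. If $i$ occurs in no step, the row is $e_i^{\top}$. Otherwise the first
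step containing $i$ turns $e_i^{\top}$ into $\zeta+o(1)$. The error contributes
at most $o(1)K$ to the norm of the row.

It remains to follow $\zeta$. Discard the subsequent steps until one meets the
support of $\zeta$, and replace that step by its intersection with the support.
This does not change the image of $\zeta$. Take the longest regular initial
segment of the remaining sequence.

Up to sign, the matrix of this segment is a product of round matrices, with at
most one additional pass on the left and at most two on the right. By hypothesis
all products of round matrices have spectral radius at most $1$. By
Lemma~\ref{Lprod}, the segment therefore sends $\zeta$ to
$\lambda(\eta+o(1))$ with $\lambda\le1+o(1)$. If the sequence continues, then by
\eqref{loss} the next step leaves a row of norm at most $1-c/2$. So for small
$\varepsilon$, independent of $n$,
\[
K\le\frac c4K+\max\Bigl\{\frac32,\ \Bigl(1-\frac c2\Bigr)K\Bigr\}.
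\]
Since $K$ is finite, $K\le2$.
\end{proof}

For $j=1,\dots,7$, let $F_j$ be the matrix of the round that updates, one
component at a time, first the sources outside $G_j$, then $R_j$, then $G_j$,
then the other readers, and finally $X$. Each index is used exactly once.

\begin{lemma}\label{Lseven}
Let $\varepsilon$ be small enough. If the products of $F_1,\dots,F_7$ are
bounded, then so are the products of all round matrices.
\end{lemma}

\begin{proof}
Consider a round, and write $(x',y')=F(x,y)$. The new values of the sources do
not depend on the order within the round. For a reader $p$, let $O(p)$ be the
set of sources not updated strictly before the last update of $p$. Any two of
these sets are comparable by inclusion. If $w_{ps}$ are the entries of the block
matrix $(W_{jk})$, then \eqref{rules} gives
\begin{equation}\label{reader}
y'_p=\kappa y_p+\alpha\bar x+\varepsilon\sum_sw_{ps}y'_s
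-\varepsilon\sum_{s\in O(p)}w_{ps}(y_s+y'_s).
\end{equation}
Thus $F$ is determined by the sets $O(p)$. Define the \emph{score} of the round
to be the integer
\[
\sigma=\sum_{j=1}^7\sum_{p\in R_j}
\bigl(|O(p)\cap G_j|-11\,|O(p)\setminus G_j|\bigr).
\]
A term with $O(p)\not\subseteq G_j$ is negative. Since the sets $O(p)$ are
nested, positive terms occur for at most one $j$. Hence $\sigma\le100$. Equality
holds exactly when, for some $j$, $O(p)=G_j$ for $p\in R_j$ and
$O(p)=\varnothing$ for all other readers. In that case $F=F_j$.

Among the finitely many products of $n$ round matrices, choose one that
maximizes $\pi\Pi\one$. Single out any factor, $\Pi=\Pi_2F\Pi_1$. By
Lemma~\ref{Lprod}, $\Pi_1\one=\lambda_1(\one+o(1))$ and
$\pi\Pi_2=\lambda_2(\pi+o(1))$.

When $F$ is applied to $\Pi_1\one$, we have $y_s+y'_s=\lambda_1(2+o(1))$ for
every source $s$. The coefficient of $y'_p$ in $\pi\Pi\one$, including its
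influence through $x'$, is $\lambda_2(\pi_Y+\mu\pi_X+o(1))$. By \eqref{reader},
\[
\pi\Pi\one=C_0+2\varepsilon\lambda_1\lambda_2(\pi_Y+\mu\pi_X)(\sigma+o(1)),
\]
where $C_0$ does not depend on $F$. The score is an integer, so maximality
forces $\sigma=100$. Every factor of the maximizing product is therefore one of
the $F_j$. It remains to recall that $\|\Pi\|$ and $\pi\Pi\one$ are comparable.
\end{proof}

The next lemma uses the idea of \cite{BT} that a word accepted by an automaton
should produce a repeatable gain.

\begin{lemma}\label{Lpost}
Let $\varepsilon$ be small enough. If the instance is not solvable, then the
products of $F_1,\dots,F_7$ are bounded. If it is solvable, then one of these
products has spectral radius greater than $1$.
\end{lemma}

\begin{proof}
The subspace on which $x_1=\dots=x_{14}=\xi$ and $g_1=\dots=g_7=g$ is invariant
under all $F_j$. Note that $\sum_kW_{jk}=65E$. By \eqref{rules} and
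\eqref{reader}, $F_j$ acts on the means by
\begin{equation}\label{means}
\begin{aligned}
\bar g'&=\kappa\bar g+\mu\bar\xi,\\
\bar r'&=\kappa\bar r+\alpha\bar\xi+650\varepsilon\bar g'
          +\tfrac{10}{7}\varepsilon(\bar g+\bar g'),\\
\bar\xi'&=\kappa\bar\xi+\tfrac{\mu}{2}(\bar g'+\bar r')+\varepsilon v\tilde r',
\end{aligned}
\end{equation}
and on the deviations from the means by
\begin{equation}\label{data}
\tilde g'=\kappa\tilde g+\varepsilon(\tilde\xi+\bar\xi u),\qquad
\tilde r'=\kappa\tilde r+\tfrac{\varepsilon^2}{7}B_j(\tilde g+\tilde g'),\qquad
\tilde\xi'=\kappa\tilde\xi+\varepsilon\tilde r'.
\end{equation}
Without the term $\varepsilon v\tilde r'$, the map \eqref{means} is given by a
stochastic $3\times3$ matrix, by the choice of $\alpha$. This matrix does not
depend on $j$, and its column corresponding to $\bar\xi$ is positive. A
stationary distribution of it yields a functional
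$V=\ell_1\bar\xi+\ell_2\bar g+\ell_3\bar r$, with $\ell_1>0$,
$\ell_2,\ell_3\ge0$ and $\sum\ell_k=1$, such that
\begin{equation}\label{V}
V'-V=\varepsilon\ell_1\,v\tilde r'.
\end{equation}

Define the state $z_*=\one+o(1)$ by $\xi=\one$, $g=\one+\varepsilon u/\mu$, and
\[
r_1=\dots=r_6=\frac{\alpha+650\varepsilon}{\mu}\one,\qquad
r_7=\frac{\alpha+670\varepsilon}{\mu}\one .
\]
Its three means equal $1$, and $F_7z_*=z_*$. Start from $z_*$ and apply
$F_{j(1)},F_{j(2)},\dots$. By Lemma~\ref{Lprod} the state at time $t$ is
$\lambda_t(\one+o(1))$. In particular, $\bar\xi(t)>0$ and
$V(t)=\lambda_t(1+o(1))$.

Put $b(t)=\tilde r(t)-\kappa\tilde r(t-1)$. By \eqref{data}, the vector $b(t)$
enters $\tilde r(t+d)$ with coefficient $\kappa^d$, enters $\tilde\xi(t+d)$ with
coefficient $\varepsilon(d+1)\kappa^d$, and enters $\tilde g(t+d)$ with
coefficient $\varepsilon^2\binom{d+1}2\kappa^{d-1}$. Therefore
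\[
b(t)=B_{j(t)}\Bigl(\gamma(t)u+\sum_{d=1}^{t-1}q(d)\,b(t-d)\Bigr),
\]
where $\gamma(t)>0$ and
\[
q(d)=\frac{\varepsilon^4}{7}
\left[\binom d2\kappa^{d-2}+\binom{d+1}2\kappa^{d-1}\right]\ge0 .
\]
Here $0^0=1$, and terms with a zero binomial coefficient are omitted. Iterating,
we obtain
\begin{equation}\label{sub}
vb(t)=\sum_{1\le t_0<\dots<t_k=t}\gamma(t_0)\,
f\bigl(j(t_0)\dots j(t_k)\bigr)\prod_{s=1}^kq(t_s-t_{s-1}),
\end{equation}
where the sum runs also over all $k\ge0$.

Suppose that the instance is not solvable. Then $f\le0$, so $vb(t)\le0$ and
$v\tilde r(t)\le0$ for all $t$. By \eqref{V}, $V(t)\le1$. Hence the numbers
$\lambda_t$, and with them the products, are uniformly bounded.

Suppose now that $f(j_0\dots j_l)>0$. The letter $6$ occurs in this word only at
its two ends. For an integer $D\ge2$, put $j(1+sD)=j_s$ for $0\le s\le l$, and
$j(t)=7$ at all other times. Nonzero terms of \eqref{sub} come only from
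subsequences of $1,1+D,\dots,1+lD$ that contain both endpoints. So $vb(t)=0$ for
$t\ne t_*=1+lD$.

If $\kappa=0$, take $D=2$. Then $q(2)>0$ and $q(d)=0$ for $d>2$, so only the full
subsequence contributes. If $\kappa>0$, then $q(d)$ is of order $d^2\kappa^d$.
As $D\to\infty$, a subsequence with $k$ gaps has weight of order
$\kappa^{lD}D^{2k}$, so the full subsequence dominates for large $D$. In both
cases we get $vb(t_*)>0$, and \eqref{V} gives
\[
V(t)\to\nu=1+\frac{\varepsilon\ell_1}{\mu}\,vb(t_*)>1 .
\]
The matrix $F_7$ is close to $F^0$ and fixes $z_*$. Its powers therefore converge
to a projection $P_7$ onto the line spanned by $z_*$. For
$\Pi=F_{j(t_*)}\cdots F_{j(1)}$ we obtain $P_7\Pi z_*=\nu z_*$. Hence
$\rho(F_7^n\Pi)>1$ for large $n$.
\end{proof}

Lemmas~\ref{Lsync}--\ref{Lpost} prove the theorem for $1\le\omega<2$. For
$\omega<1$ we use an averaging argument of the kind familiar from the
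Krasnosel'skii--Mann iteration.

\begin{lemma}\label{Ldamp}
Let $A$ be any matrix for which \eqref{sys} is absolutely stable and all
principal minors of $I-A$ are nonzero. Let $0<\omega<1$. Then the system with
matrix $A'=(1-\omega)I+\omega A$ is absolutely stable, and its solutions tend to
zero exponentially under every order with bounded waiting times.
\end{lemma}

\begin{proof}
There is a norm $|\cdot|$ in which no $A_i$ expands \cite[Theorem~3]{Koz}. The
matrices $A'_i=(1-\omega)I+\omega A_i$ do not expand it either, which proves the
first assertion.

We prove the second by induction on $N$, the case $N=0$ being empty. Fix a bound
$\Delta$ on the waiting times. If for some $n$ all products of length $n$ along
such orders have norm less than $1$, exponential decay follows. Otherwise, by
compactness, one of these orders has a solution with $|z(t)|=1$ for all $t$.

The point $z(t+1)$ is a proper convex combination of $z(t)$ and another point of
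the unit ball. So a functional of norm $1$ that equals $1$ at $z(t+1)$ also
equals $1$ at $z(t)$. Passing to a limit, we find one functional $\phi$ with
$\phi(z(t))=1$ for all $t$. Let $Q$ be the set of components that change at some
time. Then $\phi(e_i)=0$ for $i\in Q$, so $Q$ is a proper subset of the indices.

With the other components fixed, the subsystem on $Q$ has a unique equilibrium.
The deviation from it obeys the damped system of a principal submatrix of $A$,
under an order with bounded waiting times. This submatrix inherits the
hypotheses, because its updates are the restrictions of the $A_i$, $i\in Q$, to
an invariant subspace. By induction $z(t)$ converges. The limit has norm $1$ and
is fixed by every $A'_i$, contrary to $\det(I-A)\ne0$.
\end{proof}

Now let $0<\omega<1$. Construct $A$ with $\kappa=0$, and output
$A'=(1-\omega)I+\omega A$. It has diagonal entries $1-\omega$ and norm at most
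$1+\delta$. For $\kappa=0$ the matrix $A^0$ is skew-symmetric. So for small
$\varepsilon$ the symmetric part of $I-A$ is positive definite, and all
principal minors of $I-A$ are nonzero. Lemma~\ref{Ldamp} gives (a).

Since $A$ has zero diagonal, $A_i^2=A_i$, and hence $(A'_i)^n\to A_i$. Take a
product with spectral radius greater than $1$ from Lemma~\ref{Lpost}, and
replace each factor $A_i$ by a high power of $A'_i$. The spectral radius stays
greater than $1$, which gives (b). Theorem~\ref{T1} is proved.

\medskip
\noindent 2. \emph{Proof of Theorem~\ref{T2}.} Bordering $A$ with zero rows and
columns does not affect absolute stability, so we may take $N=3$. We realize by
coordinate updates a variant of the pair ``rotation and oblique projection''
used in \cite{Koz}.

Let $c=\cos\varphi$ and $s=\sin\varphi$, where $0<\varphi<\pi$, and put
\[
A(c,s,\tau)=\begin{pmatrix}-1&-2c&-2\\-2c&-1&-2(c-\tau s)\\-1&-c&0\end{pmatrix}.
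\]
Associate with the state $z$ the plane vector
\[
d=z_1n_1+z_2n_2+z_3(\tau,1),\qquad n_1=(0,1),\quad n_2=(-s,c).
\]
For $i=1,2$ the $i$th update is $z_i\leftarrow z_i-2\langle n_i,d\rangle$. It
reflects $d$ orthogonally in the line $n_i^\perp$. The third update is
$z_3\leftarrow z_3-\langle n_1,d\rangle$. It projects $d$ along $(\tau,1)$ onto
the line spanned by $e=(1,0)$.

The orbit of $e$ under the group generated by the two reflections consists of
the vectors $(\cos2k\varphi,\sin2k\varphi)$, $k\in\mathbb Z$. The projection
sends such a vector to
\[
(\cos2k\varphi-\tau\sin2k\varphi)\,e .
\]
If $\varphi/\pi$ is irrational and $\tau\ne0$, the coefficient exceeds $1$ for
some $k$, and the system is unstable.

If $\varphi/\pi$ is rational, the orbit is finite. For small $\tau\ne0$ the
modulus of the coefficient is then at most some $\theta<1$ for all vectors of
the orbit other than $\pm e$. So every update of $z_3$ after the first either
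changes nothing, or multiplies the Euclidean length $|d|$ by at most $\theta$
while changing $z_3$ by at most $|d|$. The other two updates preserve $|d|$ and
$z_3$. Thus $d$ and $z_3$, and hence also $z_1$ and $z_2$, are bounded by a
constant times the norm of the initial state. The system is absolutely stable.

Consider the set of points $(c,s)$ of the open upper unit semicircle for which
$A(c,s,\tau)$ is absolutely stable for some $\tau\ne0$. We have shown that it is
countably infinite. If absolute stability were a semialgebraic property, this
set would be semialgebraic by the Tarski--Seidenberg theorem. But a countable
semialgebraic set is finite. Theorem~\ref{T2} is proved.

\end{document}
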